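\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{float}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Pball}{\mathcal{P}_{\mathrm{ball}}}

\begin{document}

\title{Optimal approximation algorithms for fair and stochastic max-min diversification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fair max-min diversification asks for a prescribed number of points from each of $m$ groups in a metric space, chosen so that the closest pair is as far apart as possible. We give a deterministic polynomial-time $2$-approximation for every fixed $m$. This ratio is optimal unless $\mathrm{P}=\mathrm{NP}$. It improves on the ratio $4$ of Ansari et al.\ and answers their open question. We obtain the same distance factor in a stochastic setting, where each point also demands some probability of being selected: every outcome meets the quotas exactly, and every point receives a $1-\epsilon$ fraction of its demand.
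\end{abstract}

\section{Introduction}

\emph{Diversification} is the task of choosing a small subset of a dataset whose members are unlike one another. It is used in data summarization, search and facility location. Formally, we are given a set $V$ of $n$ points with a metric $d$, and the \emph{diversity} of $S \subseteq V$ is
$$
\dv(S) = \min_{u,v \in S,\ u \neq v} d(u,v).
$$
We call $S$ \emph{$D$-separated} if $\dv(S) \geq D$.

The points often belong to groups $V_1, \dots, V_m$, each of which must be properly represented. The \emph{fair max-min diversification} problem is to maximize $\dv(S)$ over all fair sets $S$. Three meanings of ``fair'' are in common use:
\begin{itemize}
\item exact quotas: the groups partition $V$, and $|S \cap V_i| = k_i$ for given integers $k_i$;
\item range quotas: the groups partition $V$, the size of $S$ is given, and each $|S \cap V_i|$ lies in a given interval;
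\item overlapping groups: there are quotas as above, but a point may lie in several groups.
\end{itemize}
We work with exact quotas; the other two models follow by enumeration (Corollary~\ref{cor:models}).

With one group, a greedy algorithm has approximation ratio $2$, and no smaller ratio is possible unless $\mathrm{P}=\mathrm{NP}$ \cite{ravi,tamir}. The fair problem was introduced by Moumoulidou, McGregor \& Meliou \cite{mmm}, who regard $m$ as a small constant and obtain the ratio $3m-1$. Addanki et al.\ \cite{ammm} reduced this to $m+1$. Ratios independent of $m$ are recent: for fixed $m$, Mahabadi, Narayanan \& Sivashankar \cite{mns} obtain $6$, and Ansari et al.\ \cite{ansari} obtain $4$. The latter paper also achieves the ratio $2$ for two groups, and asks whether this is possible for every constant number of groups, noting that the question is open even for small $m$. \emph{We show that the answer is yes.}

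We also study the problem in the framework that Harris, Li, Pensyl, Srinivasan \& Trinh \cite{hlpst} developed for clustering. A solution there is a \emph{lottery}, that is, a probability distribution over feasible sets, and the algorithm must match an unknown target lottery at every individual point. In the \emph{chance diversification} problem we are given a distance $D$ and a demand $p_v \in [0,1]$ for each point $v$. The demands are \emph{feasible} if some lottery $\Omega$ over fair $D$-separated sets has $\Pr_{S \sim \Omega}[v \in S] \geq p_v$ for all $v$. Setting all demands to zero recovers the deterministic problem. There are two reasons to want the more general one.

\smallskip \noindent \textbf{Fairness to individuals.} Quotas protect groups, but they allow an algorithm to ignore any particular member of a group. A demand $p_v$ gives the point $v$ a guarantee of its own.

\smallskip \noindent \textbf{Repeated selection.} A page of search results is displayed many times. Drawing it from a lottery gives each item its share of exposure in the long run, while each single page remains diverse and balanced.

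\subsection{Our contributions and overview}

In Section~\ref{sec:det}, we solve the deterministic case. Writing $k = \sum_i k_i$, we find a fair set with
$$
\dv(S) \geq \OPT/2
$$
in time $(nk)^m \poly(n)$.

In Section~\ref{sec:general}, we turn to arbitrary feasible demands. For fixed $m$ and $\epsilon > 0$, we construct in polynomial time a lottery $\tilde\Omega$ such that
$$
\Pr_{S \sim \tilde\Omega}[\text{$S$ is fair and } \dv(S) \geq D/2] = 1
\qquad \text{and} \qquad
\Pr_{S \sim \tilde\Omega}[v \in S] \geq (1-\epsilon) p_v \quad \text{for all } v \in V.
$$
The lottery is listed explicitly, so anyone can check these guarantees. The main step is an approximation scheme for the maximum-weight version of the problem, again with distance factor $2$.

In Section~\ref{sec:lb}, we recall why the factor $2$ is optimal, and observe that it cannot be certified by the standard linear programming (LP) relaxation.

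In Section~\ref{sec:determinize}, we consider targets that meet the quotas only in expectation. We show how to replace such a lottery, or any solution of the LP, by a single $D/2$-separated set that misses each quota by at most one point.

The exponents of our running times grow with $m$. We do not know whether the ratio $2$ can be achieved in polynomial time when $m$ is part of the input, or whether the loss of $1-\epsilon$ in the probabilities is necessary.

\subsection{Related work}

The $6$-approximation of \cite{mns} runs in time $2^{O(m2^m)}\poly(n)$, so its dependence on $n$ is better than ours. Like the algorithm of \cite{ansari}, it is a local search. Wang et al.\ \cite{wang} introduced range quotas and gave a $(5+\epsilon)$-approximation in time exponential in $k$. Adriaens \& Tatti \cite{at} gave a polynomial-time $O(m/\sqrt{\log m})$-approximation for $k \leq m$.

The factor $2$ was known for any number of groups if the quotas are relaxed. The randomized LP rounding of \cite{ammm} selects each point with probability at least its LP value, but meets the quotas only in expectation. Mestre, Trinh \& Wirth \cite{mtw} select $(1-\epsilon)k_i$ points from each group, provided that all $k_i \geq 4\epsilon^{-2}\ln(2m)$. They also give a $4$-approximation with exact quotas, which takes polynomial time when $k = O(\log n)$.

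From \cite{hlpst} we take the lottery model, the reduction from per-point guarantees to a weighted problem, and the notion of determinization. Their analysis, like ours, considers the mass that the target places on each ball. Their problems are covering problems, in which the mass of a ball is bounded from below; here it is bounded from above. The general principle that a weighted approximation algorithm yields a lottery is due to Carr \& Vempala \cite{cv}.

Our search procedure descends from the alternating trees of Haxell \cite{haxell95,haxell01}; see \cite{gh} for an algorithmic treatment. Our use of a target in which no two members are close to a common point resembles the hypothesis of the existence theorem of Aharoni \& Haxell \cite{ah}. The new ingredient is a way to guess the nodes of the alternating tree from the target. The search makes many guesses, but only those currently on the recursion stack need to be correct, and the stack has depth at most $m$.

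\subsection{Notation}

We write $[m] = \{1, \dots, m\}$, and $V_I = \bigcup_{i \in I} V_i$ for $I \subseteq [m]$. The \emph{count vector} of $S$ is $\chi(S) = (|S \cap V_1|, \dots, |S \cap V_m|)$, and $e_i$ is the $i^{\text{th}}$ unit vector. Vectors are compared coordinatewise. For $b \in \mathbb{R}^V$ and $X \subseteq V$, we put $b(X) = \sum_{v \in X} b_v$.

We assume that $k \geq 2$ and $k_i \leq |V_i|$ for all $i$. Distinct points are allowed to be at distance zero. Sets with fewer than two points have infinite diversity.

Given the distance $D > 0$, we define the open balls
$$
B(v) = \{ u \in V \mid d(u,v) < D/2 \}, \qquad B(X) = \bigcup_{v \in X} B(v).
$$
Note that $v \in B(v)$, and that $u \in B(v)$ if and only if $v \in B(u)$.

\subsection{Some useful facts}

A \emph{packing vector} is a vector $b \in \mathbb{R}^V_{\geq 0}$ with $b(B(v)) \leq 1$ for all $v \in V$.

\begin{observation}
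\label{obs:ball}
If $O$ is $D$-separated, then every ball contains at most one point of $O$; equivalently, the balls $B(o)$ for $o \in O$ are pairwise disjoint. Hence, for any lottery $\Omega$ over $D$-separated sets, the marginals $b_v = \Pr_{O \sim \Omega}[v \in O]$ form a packing vector.
\end{observation}
\begin{proof}
Two points of a ball are at distance less than $D$. For the last claim, $b(B(v)) = \bE[|O \cap B(v)|] \leq 1$.
\end{proof}

\begin{observation}
\label{obs:count}
Let $b$ be a packing vector, and let $X, Y \subseteq V$ satisfy $b(X) > |Y|$. Then some $a \in X$ has $b_a > 0$ and $B(a) \cap Y = \emptyset$.
\end{observation}
\begin{proof}
We have $b(B(Y)) \leq |Y|$, and so $b(X \setminus B(Y)) > 0$.
\end{proof}

\section{Chance diversification: approximating the deterministic case}
\label{sec:det}

In this section the target is a single fair $D$-separated set $O$. We build a $D/2$-separated set $S$ by raising its count vector one unit at a time.

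We first give some intuition. Suppose that we want an extra point from any group in a set $I$. By Observation~\ref{obs:count}, some candidate $a \in V_I$ is obstructed only by points of $S$ from groups outside $I$. We reserve the ball $B(a)$, so that no new obstruction can enter it, and recursively ask for an extra point from $I$ or from one of the obstructing groups. In the first case we are done. In the second case we can afford to evict an obstruction, and we repeat.

Reserving a ball may put one unit of the target's mass out of reach, and with exact quotas there is no mass to spare. However, the reservation costs nothing if $a \in O$, so we try every candidate. A candidate outside $O$ may succeed and enter $S$. This does no harm, because the analysis uses nothing about $S$ except its separation and its count vector.

In Algorithm~\ref{alg:augment}, the set $S$ is $D/2$-separated, the set $I \subseteq [m]$ is nonempty, and $U \subseteq V$ is the set of points that may be inserted.

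\begin{algorithm}[H]
\caption{$\textsc{Augment}(S,I,U)$}
\label{alg:augment}
\begin{algorithmic}[1]
\FOR{each candidate $a \in U \cap V_I$ with $B(a) \cap S \cap V_I = \emptyset$}
\STATE Set $T \gets S$ and $U' \gets (U \setminus B(a)) \cup \{a\}$
\WHILE{$B(a) \cap T \not\subseteq V_I$}
\STATE Set $J \gets I \cup \{ j \mid B(a) \cap T \cap V_j \neq \emptyset \}$
\STATE Set $T' \gets \textsc{Augment}(T,J,U')$; if this call fails, go to the next candidate
\STATE Let $j \in J$ satisfy $\chi(T') = \chi(T) + e_j$
\STATE \textbf{if} $j \in I$ \textbf{then} return $T'$
\STATE Choose $s \in B(a) \cap T \cap V_j$ and set $T \gets T' \setminus \{s\}$
\ENDWHILE
\STATE Return $T \cup \{a\}$
\ENDFOR
\STATE Fail
\end{algorithmic}
\end{algorithm}

Our first result holds whether or not a target exists.

\begin{proposition}
\label{prop:sound}
For each candidate, $\textsc{Augment}(S,I,U)$ makes at most $|S|$ direct recursive calls, all with $J \supsetneq I$ and $\chi(T) = \chi(S)$. If it returns a set $S'$, then:
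\begin{enumerate}
\item[(A1)] $S'$ is $D/2$-separated;
\item[(A2)] $\chi(S') = \chi(S) + e_i$ for some $i \in I$;
\item[(A3)] $S \cap V_I \subseteq S' \subseteq S \cup U$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $m - |I|$. Fix a candidate $a$. We claim that whenever line 3 is reached,
\begin{equation}
\label{eq:inv}
T \text{ is $D/2$-separated}, \qquad \chi(T) = \chi(S), \qquad T \cap V_I = S \cap V_I, \qquad T \subseteq S \cup U.
\end{equation}
This holds initially. If the loop body is entered, then $J \supsetneq I$; in particular, it is never entered when $I = [m]$. By induction, a set $T'$ returned at line 5 is $D/2$-separated, the index $j$ at line 6 exists, and $T \cap V_J \subseteq T' \subseteq T \cup U'$. Since $U' \subseteq U$, a set returned at line 7 satisfies (A1)--(A3).

Suppose instead that $j \notin I$. The set $T' \cap V_I$ contains $T \cap V_I$ and has the same size, so the two are equal. Thus $T' \setminus T \subseteq U' \setminus V_I$. This set avoids $B(a)$, because $U' \cap B(a) = \{a\} \subseteq V_I$. Also $B(a) \cap T \subseteq T \cap V_J \subseteq T'$. Therefore $B(a) \cap T' = B(a) \cap T$.

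As $j \in J \setminus I$, the point $s$ at line 8 exists, and it lies in $T'$. Deleting it restores (\ref{eq:inv}) and decreases $|B(a) \cap T|$ by one. This proves the claim and bounds the number of iterations by $|S|$.

If line 9 is reached, then $B(a) \cap T = B(a) \cap S \cap V_I = \emptyset$. So $a \notin T$, and $T \cup \{a\}$ satisfies (A1)--(A3).
\end{proof}

\begin{proposition}
\label{prop:complete}
Suppose that some $D$-separated set $O \subseteq U$ has $\chi(S) \leq \chi(O)$ and $|S \cap V_I| < |O \cap V_I|$. Then $\textsc{Augment}(S,I,U)$ does not fail.
\end{proposition}
\begin{proof}
We again use induction on $m - |I|$. Apply Observation~\ref{obs:count} to the indicator vector of $O$, with $X = V_I$ and $Y = S \cap V_I$. It gives a point $o \in O \cap V_I$ with $B(o) \cap S \cap V_I = \emptyset$. Since $O \subseteq U$, this point is a candidate.

If the procedure returns before trying $o$, we are done. Otherwise consider the iteration with $a = o$. Observation~\ref{obs:ball} gives $B(o) \cap O = \{o\}$, and so $O \subseteq U'$. Each recursive call in this iteration has $\chi(T) = \chi(S) \leq \chi(O)$ and $J \supsetneq I$, and hence $|T \cap V_J| < |O \cap V_J|$. By induction, none of these calls fails. So the iteration ends by returning at line 7 or line 9.
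\end{proof}

\begin{theorem}
\label{thm:main}
Fair max-min diversification has a deterministic $2$-approximation algorithm with running time $(nk)^m \poly(n)$. More precisely, given $D > 0$ such that a fair $D$-separated set exists, we can find a fair $D/2$-separated set within this time.
\end{theorem}
\begin{proof}
Start with $S = \emptyset$. While some group has $|S \cap V_i| < k_i$, replace $S$ by $\textsc{Augment}(S, \{i\}, V)$. By (A1) and (A2), the set $S$ stays $D/2$-separated and never exceeds a quota. If a fair $D$-separated set exists, then by Proposition~\ref{prop:complete} none of these calls fails, and $S$ is fair after $k$ of them.

By Proposition~\ref{prop:sound}, each recursion tree has at most $m$ levels, and each node has at most $nk$ children. The work at a node is polynomial in $n$. This gives the running time.

To approximate $\OPT$, run this procedure for every positive distance $D$ in the instance and output the best fair set found. If $\OPT > 0$, then $D = \OPT$ is among the values tried. If $\OPT = 0$, any fair set will do.
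\end{proof}

\begin{corollary}
\label{cor:models}
Let $m$ be fixed and let the groups overlap arbitrarily. Suppose that fairness is any polynomial-time testable condition on $|S|$ and the numbers $|S \cap V_i|$. Then there is a polynomial-time $2$-approximation algorithm.
\end{corollary}
\begin{proof}
Partition $V$ into at most $2^m$ classes, according to the set of groups containing each point. The number of points that $S$ takes from each class determines whether it is fair. There are at most $(n+1)^{2^m}$ such count vectors. Apply Theorem~\ref{thm:main} to each fair one, and output the best result.
\end{proof}

\section{Chance diversification: approximating the general case}
\label{sec:general}

We now consider arbitrary demands $p_v$. As in \cite{hlpst}, it suffices to solve a weighted problem: given weights $w_v \geq 0$, find a fair $D/2$-separated set that is nearly as heavy as every fair $D$-separated set.

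One could split each group into weight classes and apply Theorem~\ref{thm:main}. But this needs logarithmically many classes, and so takes quasi-polynomial time. We will instead work on a constant number of classes at a time, and freeze the much heavier points that were chosen earlier. The frozen points may obstruct part of the target. So we first need a version of \textsc{Augment} that tolerates them.

\subsection{Exchanging points between groups}

Fix two distinct groups $g, \ell \in [m]$ and a set $F$ of frozen points. Our aim is to gain a point in group $g$ and lose one in group $\ell$.

Let $S \supseteq F$ be $D/2$-separated, let $g \in I \subseteq [m]$, and let $U \subseteq V$. For $P \subseteq V$, write $X_P = B(P) \cap S \cap V_I$. A \emph{move} for $(S,I,U)$ is a $D/2$-separated set $P \subseteq U \cap V_I$ with $|P| \leq m$ and $B(P) \cap F = \emptyset$, which is of one of two types:
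\begin{enumerate}
\item[(M1)] $|P| = 1$ and $X_P = \emptyset$;
\item[(M2)] $\chi(P) - \chi(X_P) = e_g - e_\ell$.
\end{enumerate}

\begin{lemma}
\label{lem:move}
Suppose that $O \subseteq U$ is $D$-separated, and that $\chi(O) = \chi(S) + \sigma(e_g - e_\ell)$ for an integer $\sigma > 2|F|$. Then some subset of $O$ is a move for $(S,I,U)$.
\end{lemma}
\begin{proof}
If $\ell \notin I$, then $|O \cap V_I| = |S \cap V_I| + \sigma > |(S \cap V_I) \cup F|$. Observation~\ref{obs:count} then gives a move of type (M1) inside $O$.

So suppose that $\ell \in I$, and that $O$ contains no move of type (M1). For $o \in O \cap V_I$, let $\beta(o) = |B(o) \cap S \cap V_I|$. Call $o$ \emph{simple} if $\beta(o) = 1$ and $B(o) \cap F = \emptyset$.

The balls $B(o)$ are disjoint, so at most $|F|$ of them meet $F$. These include all the balls with $\beta(o) = 0$, as there is no move of type (M1). Disjointness also gives
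$$
\sum_{o \in O \cap V_I} \beta(o) \leq |S \cap V_I| = |O \cap V_I|.
$$
Hence the number of points with $\beta(o) \geq 2$ is at most the number with $\beta(o) = 0$, which is at most $|F|$. It follows that all but at most $2|F|$ points of $O \cap V_I$ are simple.

For a simple point $o$, let $s(o)$ be the unique point of $B(o) \cap S \cap V_I$. These points are distinct. Form a directed graph on $I$ that has, for each simple $o$, an arc from the group of $o$ to the group of $s(o)$. Let $R$ be the set of groups reachable from $g$. The map $s$ sends the simple points of $O \cap V_R$ into $S \cap V_R$. If $\ell \notin R$, we would get
$$
|O \cap V_R| - 2|F| \leq |S \cap V_R| = |O \cap V_R| - \sigma,
$$
contrary to $\sigma > 2|F|$. So there is a path from $g$ to $\ell$ with fewer than $m$ arcs.

Let $P$ be the set of simple points that define these arcs. Then $X_P = \{ s(o) \mid o \in P \}$, and $\chi(P) - \chi(X_P)$ telescopes to $e_g - e_\ell$. Thus $P$ is a move of type (M2).
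\end{proof}

Algorithm~\ref{alg:exchange} is Algorithm~\ref{alg:augment} with moves in place of candidates. The instruction ``halt'' ends the entire recursion.

\begin{algorithm}[H]
\caption{$\textsc{Exchange}(S,I,U)$}
\label{alg:exchange}
\begin{algorithmic}[1]
\FOR{each move $P$ for $(S,I,U)$}
\STATE Set $T \gets S$ and $U' \gets (U \setminus B(P)) \cup P$
\WHILE{$B(P) \cap T \not\subseteq V_I$}
\STATE Set $J \gets I \cup \{ j \mid B(P) \cap T \cap V_j \neq \emptyset \}$
\STATE Set $T' \gets \textsc{Exchange}(T,J,U')$; if this call fails, go to the next move
\STATE Let $j \in J$ satisfy $\chi(T') = \chi(T) + e_j$
\STATE \textbf{if} $j \in I$ \textbf{then} return $T'$
\STATE Choose $s \in B(P) \cap T \cap V_j$ and set $T \gets T' \setminus \{s\}$
\ENDWHILE
\STATE \textbf{if} $P$ has type (M1) \textbf{then} return $T \cup P$ \textbf{else} halt with output $(T \setminus X_P) \cup P$
\ENDFOR
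\STATE Fail
\end{algorithmic}
\end{algorithm}

\begin{proposition}
\label{prop:exchange}
There is an algorithm that takes groups $g \neq \ell$, a $D/2$-separated set $S$ and a subset $F \subseteq S$, and in time $n^{O(m^2)}$ either fails or outputs a $D/2$-separated set $S' \supseteq F$ with
$$
\chi(S') = \chi(S) + e_g - e_\ell.
$$
It does not fail if some $D$-separated set $O$ has $\chi(O) = \chi(S) + \sigma(e_g - e_\ell)$ with $\sigma > 2|F|$.
\end{proposition}
\begin{proof}
We first show, by induction on $m - |I|$, that each call maintains (\ref{eq:inv}) together with $F \subseteq T$, and that each returned set satisfies (A1)--(A3) and contains $F$. The loop is analyzed as in Proposition~\ref{prop:sound}. When $j \notin I$, we have $T' \cap V_I = T \cap V_I$. Since $U' \cap B(P) = P \subseteq V_I$, no new point lies in $B(P)$, and so $B(P) \cap T' = B(P) \cap T$. Line 8 therefore restores (\ref{eq:inv}) and decreases $|B(P) \cap T|$. It deletes no frozen point, as $B(P) \cap F = \emptyset$.

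At line 9 we have $B(P) \cap T = X_P$. So $(T \setminus X_P) \cup P$ is $D/2$-separated, contains $F$, and has count vector $\chi(S) + \chi(P) - \chi(X_P)$. For type (M1), this completes the induction. For type (M2), it shows that the output has the properties required of $S'$, since all calls in the recursion receive sets with the same count vector.

The algorithm runs $\textsc{Exchange}(S, \{g\}, V)$. If this halts, we use its output. If it returns a set, that set has count vector $\chi(S) + e_g$, and we delete from it a point of $V_\ell \setminus F$. We fail if the call fails or if there is no such point. The recursion has at most $m$ levels and at most $n(n+1)^m$ children per node, which gives the running time.

Now suppose that $O$ exists. We claim that no call with $O \subseteq U$ fails. By Lemma~\ref{lem:move}, such a call has a move $P \subseteq O$. For this move $B(P) \cap O = P$, and so $O \subseteq U'$. By induction on $m - |I|$, none of its recursive calls fails. So the call returns or halts no later than the iteration for $P$. Finally, $|S \cap V_\ell| \geq \sigma > |F|$, so a point to delete is available.
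\end{proof}

\subsection{The weighted problem}

Fix $\epsilon \in (0, 1/4)$ and weights $w \in \mathbb{Q}^V_{\geq 0}$. Assume that a fair $D$-separated set exists, and let $O$ be one of maximum weight. We begin by guessing the approximate weights in $O$ at geometrically spaced ranks, a device familiar from ordered optimization \cite{cs}.

Guess $W = \max_{o \in O} w_o$, and let $L = \lceil \log_{1+\epsilon}(k/\epsilon) \rceil$. Let $\hat w_v$ be the largest element of
$$
\{0\} \cup \{ W(1+\epsilon)^{-j} \mid j = 0, \dots, L \}
$$
that is at most $w_v$. Each $o \in O$ has either $\hat w_o \geq w_o/(1+\epsilon)$ or $w_o \leq \epsilon W/k$. Therefore
\begin{equation}
\label{eq:round}
\hat w(O) \geq (1 - 2\epsilon) w(O).
\end{equation}

For integers $t \geq 0$, let $r_t = \lceil (1+\epsilon)^t \rceil$. Call the pair $(i,t)$ \emph{active} if $r_t \leq k_i$; this implies $t \leq L$. For each active pair, guess the $r_t^{\text{th}}$ largest rounded weight in $O \cap V_i$, and denote it by $\theta_{i,t}$. For each $i$, these guesses form a non-increasing sequence of at most $L+1$ terms from a set of at most $L+2$ values. So there are $n 2^{O(mL)} = n(k/\epsilon)^{O(m/\epsilon)}$ possibilities in all.

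We maintain a set $S$, some of whose points carry a nonnegative integer \emph{label}. Let $N_{i,u}$ be the number of points of $S \cap V_i$ with label at most $u$. The following properties will hold throughout:
\begin{enumerate}
\item[(C1)] $S$ is fair and $D/2$-separated.
\item[(C2)] If $s \in S \cap V_i$ has label $u$, then $(i,u)$ is active and $\hat w_s \geq \theta_{i,u}$.
\item[(C3)] $N_{i,u} \leq r_u$ for all $i$ and $u$.
\end{enumerate}
An \emph{$(i,t)$-promotion} replaces $S$ by another labeled set that satisfies (C1) and (C2). The new set has one more point of group $i$ with label $t$, and the same number of points for every other combination of group and label. Finally, let $h = \lceil \log_{1+\epsilon}(4m/\epsilon) \rceil$.

\begin{algorithm}[H]
\caption{Weighted fair diversification, for one choice of guesses}
\label{alg:weighted}
\begin{algorithmic}[1]
\STATE Find a fair $D/2$-separated set $S$ by Theorem~\ref{thm:main}, and leave its points unlabeled
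\FOR{$t = 0, \dots, L$}
\STATE Let $F$ be the set of points of $S$ with label at most $t - h$
\FOR{each $i$ such that $(i,t)$ is active}
\WHILE{$N_{i,t} < r_t - 2|F|$}
\STATE Perform an $(i,t)$-promotion that keeps the points of $F$ and their labels
\ENDWHILE
\ENDFOR
\ENDFOR
\STATE Return $S$
\end{algorithmic}
\end{algorithm}

No label exceeds $t$ during stage $t$, so the test at line 5 preserves (C3). We next explain how to carry out line 6.

\begin{proposition}
\label{prop:promote}
Line 6 can be attempted in time $(nh)^{O(m^2h^2)}$, and the attempt succeeds whenever the guesses are correct.
\end{proposition}
\begin{proof}
We build an auxiliary instance. Let $H = \{ u \geq 0 \mid t - h < u \leq t \}$. For each group $j$ and each $v \in V_j$, create a copy $(v,*)$ in a new group $(j,*)$. For each $u \in H$ such that $(j,u)$ is active and $\hat w_v \geq \theta_{j,u}$, also create a copy $(v,u)$ in a new group $(j,u)$. The distance between copies of $v$ and $v'$ is $d(v,v')$. This instance has at most $n(h+1)$ points and at most $m(h+1)$ groups.

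Represent $S$ by the set $\tilde S$ that contains $(s,u)$ if $s$ has a label $u \in H$, and contains $(s,*)$ otherwise. Let $\tilde F = \{ (s,*) \mid s \in F \}$. Apply Proposition~\ref{prop:exchange} to $\tilde S$ and $\tilde F$, with $g = (i,t)$ and $\ell = (i,*)$.

Its output is $D/2$-separated, and so contains at most one copy of each point. Map the output back to $V$. A copy $(v,u)$ with $u \in H$ receives label $u$, the points of $F$ keep their old labels, and all other points are unlabeled. The result is the required promotion.

It remains to exhibit a target when the guesses are correct. Let $\sigma = r_t - N_{i,t}$, so that $\sigma > 2|F|$. For each $j$, list $O \cap V_j$ in non-increasing order of $\hat w$. Go through $u \in H$ in increasing order, and assign $u$ to as many of the next points in the list as there are points of $S \cap V_j$ with label $u$. For $(j,u) = (i,t)$, assign it to $\sigma$ further points. Assign $*$ to all remaining points.

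A point that is assigned $u$ has position at most $r_u$ in its list. This follows from (C3) when $(j,u) \neq (i,t)$, and from $N_{i,t} + \sigma = r_t$ otherwise. The pair $(j,u)$ is active, by (C2) or by line 4. So the list is long enough, and the point has rounded weight at least $\theta_{j,u}$. Thus all the corresponding copies exist. They form a $D$-separated set $\tilde O$ with $\chi(\tilde O) = \chi(\tilde S) + \sigma(e_g - e_\ell)$, as Proposition~\ref{prop:exchange} requires.
\end{proof}

\begin{theorem}
\label{thm:weighted}
Fix $m$ and $\epsilon \in (0,1/4)$. Given weights $w \geq 0$ and a distance $D > 0$ for which a fair $D$-separated set exists, we can find in polynomial time a fair $D/2$-separated set $S$ such that $w(S) \geq (1 - 4\epsilon) w(O)$ for every fair $D$-separated set $O$.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:weighted} for every choice of guesses, discard the runs in which a promotion fails, and output the heaviest result. Each run makes at most $k$ promotions, so the total time is polynomial. We analyze the run whose guesses are correct for the heaviest set $O$.

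In stage $t$, the set $F$ is empty if $t < h$. Otherwise (C3) gives
$$
2|F| \leq 2m\, r_{t-h} \leq 4m(1+\epsilon)^{t-h} \leq \epsilon(1+\epsilon)^t.
$$
So at the end of stage $t$, every active pair $(i,t)$ satisfies
\begin{equation}
\label{eq:labels}
N_{i,t} \geq (1-\epsilon)(1+\epsilon)^t.
\end{equation}
Later promotions do not change $N_{i,t}$, so (\ref{eq:labels}) also holds for the final set $S$.

Fix a group $i$ and a threshold $\tau > 0$. Suppose that exactly $K \geq 1$ points of $O \cap V_i$ have rounded weight at least $\tau$, and let $t$ be the largest integer with $(1+\epsilon)^t \leq K$. Since $K$ is an integer, $r_t \leq K \leq k_i$. Hence $(i,t)$ is active, and $\theta_{i,u} \geq \theta_{i,t} \geq \tau$ for all $u \leq t$. By (C2) and (\ref{eq:labels}),
$$
|\{ s \in S \cap V_i \mid \hat w_s \geq \tau \}| \geq N_{i,t} \geq \frac{1-\epsilon}{1+\epsilon} K \geq (1 - 2\epsilon) K.
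$$
Integrating over $\tau$ and summing over $i$ gives $\hat w(S) \geq (1-2\epsilon) \hat w(O)$. The theorem now follows from (\ref{eq:round}) and $w \geq \hat w$.
\end{proof}

\subsection{From weights to a lottery}

The last step follows the plan of \cite[Section 5]{hlpst}: we solve the weighted problem repeatedly, giving more weight to the points that have been underserved. In place of multiplicative weights, we use the quadratic potential of Blackwell \cite{blackwell}.

\begin{theorem}
\label{thm:lottery}
Fix $m$ and $\epsilon \in (0,1)$. Given $D > 0$ and feasible rational demands $p$, we can list in deterministic polynomial time a lottery $\tilde\Omega$ over fair $D/2$-separated sets such that $\Pr_{S \sim \tilde\Omega}[v \in S] \geq (1-\epsilon) p_v$ for all $v \in V$.
\end{theorem}
\begin{proof}
Let $\delta = \epsilon/2$. For any $w \geq 0$, some set $O$ in the support of the target lottery has $w(O) \geq \sum_v w_v p_v$. So Theorem~\ref{thm:weighted}, applied with accuracy $\delta/4$, provides a fair $D/2$-separated set $\mathcal A(w)$ with
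\begin{equation}
\label{eq:oracle}
w(\mathcal A(w)) \geq (1-\delta) \sum_v w_v p_v.
\end{equation}

Let $R = \lceil n^3/\delta^2 \rceil$. For $t = 0, \dots, R-1$, set $S_{t+1} = \mathcal A(w^{t})$, where
$$
w^{t}_v = \max \bigl\{ 0,\ t(1-\delta)p_v - |\{ j \in [t] \mid v \in S_j \}| \bigr\}.
$$
The vector $z = (1-\delta)p - \mathbf{1}_{S_{t+1}}$ has entries in $[-1,1]$, and (\ref{eq:oracle}) says that $\langle w^t, z \rangle \leq 0$. Also $w^{t+1}_v \leq \max\{0, w^t_v + z_v\}$ for every $v$. Hence
$$
\|w^{t+1}\|_2^2 \leq \|w^t + z\|_2^2 \leq \|w^t\|_2^2 + n.
$$
As $w^0 = 0$, we get $w^R_v / R \leq \sqrt{n/R} \leq \delta/n$. So the fraction of the sets $S_1, \dots, S_R$ that contain $v$ is at least $(1-\delta)p_v - \delta/n$.

To remove the additive error, let $Y_v = \mathcal A(\mathbf{1}_{\{v\}})$ for each $v \in V$. If $p_v > 0$, then (\ref{eq:oracle}) forces $v \in Y_v$. The lottery $\tilde\Omega$ chooses each $S_t$ with probability $(1-\delta)/R$ and each $Y_v$ with probability $\delta/n$. Every point with $p_v > 0$ then has
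\[
\Pr_{S \sim \tilde\Omega}[v \in S] \geq (1-\delta)\bigl( (1-\delta)p_v - \delta/n \bigr) + \delta/n \geq (1-\epsilon)p_v. \qedhere
\]
\end{proof}

Theorems~\ref{thm:weighted} and~\ref{thm:lottery} also hold for the fairness conditions of Corollary~\ref{cor:models}. We run the weighted algorithm for each fair count vector, discard the runs that fail, and let $\mathcal A(w)$ be the heaviest result. Then (\ref{eq:oracle}) remains valid.

\section{Lower bounds on approximating chance diversification}
\label{sec:lb}

The two constructions in this section are standard. The first is the reduction of Ravi, Rosenkrantz \& Tayi \cite{ravi}.

\begin{proposition}
Assume $\mathrm{P} \neq \mathrm{NP}$. For every fixed $m \geq 1$, the distance factor $2$ in Theorems~\ref{thm:main}, \ref{thm:weighted} and~\ref{thm:lottery} cannot be replaced by a smaller constant.
\end{proposition}
\begin{proof}
Given a graph and an integer $k_1 \geq 2$, let $V_1$ be the vertex set. Let each other group be a single new point with quota $1$. Put adjacent vertices at distance $1$, and all other pairs at distance $2$. A fair set has diversity $2$ if its points in $V_1$ are independent in the graph, and diversity $1$ otherwise. So a distance factor below $2$, even with zero weights and demands, would decide whether the graph has an independent set of size $k_1$.
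\end{proof}

The second construction concerns the LP relaxation used in \cite{ammm,mtw}, which we denote $\Pball$. Its constraints are:
\begin{enumerate}
\item[(B1)] $b$ is a packing vector;
\item[(B2)] $b(V_i) \geq k_i$ for all $i \in [m]$.
\end{enumerate}
A well-known graph with no independent transversal (see \cite{st}) shows that Theorem~\ref{thm:main} cannot be proved by comparison with this LP.

\begin{observation}
\label{obs:gap}
There is an instance with four groups and $\OPT = 1$ for which $\Pball$ is nonempty at $D = 4$.
\end{observation}
\begin{proof}
Take three disjoint copies of $K_{2,2}$, with bipartitions $(X_1, X_2)$, $(X_3, X_4)$ and $(\{c_1,c_2\}, \{c_3,c_4\})$. Put adjacent points at distance $1$, and all other pairs at distance $2$. Let $V_i = X_i \cup \{c_i\}$ and $k_i = 1$. At $D = 4$, every ball and every group has three points, so the vector with all entries $1/3$ lies in $\Pball$.

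A fair set with no adjacent pair cannot meet both $X_1$ and $X_2$, so it contains $c_1$ or $c_2$. For the same reason it contains $c_3$ or $c_4$. These two points are adjacent, a contradiction.
\end{proof}

\section{Determinizing a lottery}
\label{sec:determinize}

Suppose finally that a lottery $\Omega$ over $D$-separated sets is fair only on average, meaning that $\bE_{O \sim \Omega}[|O \cap V_i|] \geq k_i$ for all $i$. There may be no fair set in its support. By Observation~\ref{obs:ball}, however, its marginals lie in $\Pball$. We show that this is enough for Algorithm~\ref{alg:augment}, provided that we give up one point per group to pay for the reserved balls. No guessing is needed in this case.

\begin{theorem}
\label{thm:determinize}
Suppose that all $k_i \geq 1$ and that $\Pball$ is nonempty. Then we can find, in time $k^m \poly(n)$, a $D/2$-separated set with $k_i - 1$ points from each group $V_i$.
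\end{theorem}
\begin{proof}
Fix $b \in \Pball$. Call a triple $(S,I,U)$ \emph{good} if $|S \cap V_i| \leq k_i - 1$ for all $i$ and $b(V \setminus U) \leq |I| - 1$. We show by induction on $m - |I|$ that, on a good triple, \textsc{Augment} has a candidate and returns while processing the first one it tries.

For a good triple we have
$$
b(U \cap V_I) \geq \sum_{i \in I} k_i - (|I| - 1) > |S \cap V_I|,
$$
so Observation~\ref{obs:count} provides a candidate. For any candidate $a$, each recursive call has $\chi(T) = \chi(S)$ and
$$
b(V \setminus U') \leq b(V \setminus U) + b(B(a)) \leq |I| \leq |J| - 1.
$$
So $(T,J,U')$ is good, and by induction the call does not fail. This proves the claim.

Now start from $S = \emptyset$. While some group has $|S \cap V_i| < k_i - 1$, replace $S$ by $\textsc{Augment}(S,\{i\},V)$. All of these triples are good. Each recursion tree has at most $m$ levels and at most $k$ children per node, which gives the running time.
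\end{proof}

By Observation~\ref{obs:gap}, we cannot replace $k_i - 1$ by $k_i$ in this theorem. For comparison, the guarantee of \cite{mtw} corresponds to a loss of $O(\sqrt{k_i \log(2m)})$ points per group when the quotas are equal, although their algorithm runs in polynomial time for all $m$.

\end{document}
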